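\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\tr}{\operatorname{tr}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof for the Generalized Degrees of Freedom of Noncoherent MIMO Channels with Asymmetric Link Strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the block-fading noncoherent $2\times2$ multiple input multiple output (MIMO) channel whose direct links and crosslinks have different strength exponents. Sebastian and Diggavi found its generalized degrees of freedom (gDoF) for every coherence time $T\geq2$, using a long outer bound that ends in a computer enumeration. We give a short, self-contained proof of their theorem, including the optimality of their input distribution. The outer bound uses one auxiliary output density and one moment inequality, and it involves no optimization over inputs. The inner bound is a change of variables. As a supplement, we adapt the method to obtain the gDoF of the $M\times M$ channel with two exponents, which they left open.
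\end{abstract}

\section{Introduction}

Marzetta and Hochwald \cite{MH} introduced the block-fading MIMO model in which the Rayleigh gains stay fixed for $T$ symbols and are unknown at both ends. For independent and identically distributed (i.i.d.) links, Zheng and Tse \cite{ZT} showed that the capacity prelog at high signal-to-noise ratio ($\snr$) is $m(1-m/T)$. Here $m$ is the smallest of $\lfloor T/2\rfloor$ and the two antenna counts.

Lapidoth and Moser \cite{LM} developed the duality method for fading channels, in which the unknown output density is replaced by a convenient auxiliary one. Yang, Durisi and Riegler \cite{YDR} applied it to the block-fading MIMO channel. The work closest to ours in method is that of Ngo, Yang and Guillaud \cite{NYG}. They chose an auxiliary density on the singular values of the output, and cancelled a log-determinant of the output against the conditional entropy. This gives the prelog for any fixed fading law with finite entropy and power. It does not cover links that scale with different exponents, because the entropy of the normalized channel matrix then tends to $-\infty$.

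The asymmetric setting was studied by Sebastian, Sengupta and Diggavi \cite{SSD}, with complete proofs given by Sebastian and Diggavi \cite{SD}. The main result is the gDoF of the $2\times2$ channel with one exponent on the direct links and another on the crosslinks \cite[Theorem 7]{SD}. Their outer bound first restricts the input to a triangular form and applies the Gram--Schmidt process to the output. Three lemmas then turn the resulting entropies into expected logarithms. A chain of optimization problems reduces the input parameters to a single mass point, and the last problem is solved by enumerating corner points in Mathematica. We know of no other proof of this theorem.

\subsection{Contributions and Outline}

We prove the $2\times2$ theorem in full, as Theorem \ref{thm:main}, without any of these steps and without using any result of \cite{SD}. The key is Lemma \ref{lem:moment}: the covariance determinant at \emph{either} receive antenna controls both the energy at that antenna and the Gram determinant of the whole output. We build the auxiliary density from these two quantities. The input distribution then cancels from the duality bound, and only a product of Gamma and Beta integrals remains.

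The duality bound, and the use of a Gaussian density weighted by a power of the norm, are due to earlier work; see \cite{LM}. What we add is the choice of weight and Lemma \ref{lem:moment}. In the inner bound, the input distribution and the coordinates aligned with its first row are from \cite{SD}. We shorten the calculation by moving two random scale factors from the channel to the input.

Theorem \ref{thm:MxM} gives the gDoF of the $M\times M$ channel with two exponents, a problem posed in \cite[Section V]{SD}. It plays no part in the proof of Theorem \ref{thm:main}.

\noindent\textbf{Outline:} Section \ref{sec:model} fixes the notation and the model, and Section \ref{sec:results} states the results. Section \ref{sec:analysis} contains the entire proof of Theorem \ref{thm:main}. Section \ref{sec:concl} concludes. The appendices prove Theorem \ref{thm:MxM}.

\section{Notation and system model}\label{sec:model}

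\subsection{Notational Conventions}

Logarithms are natural, $\dagger$ is the conjugate transpose, $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\preceq$ is the positive semidefinite order. A vector or matrix is \emph{standard Gaussian} if its entries are i.i.d. $\CN(0,1)$. An \emph{isotropically distributed} unitary matrix is one with the Haar distribution. The constants in $O(\cdot)$ depend only on the number of antennas, the coherence time and the exponents. In particular, they do not depend on $\snr$ or on the input distribution.

\subsection{System Model}

With $M$ antennas at each end, one coherence block is described by
\[
Y=GX+W.
\]
The matrices $X,Y,W$ are $M\times T$, and $x_n,y_n$ denote the rows of $X,Y$. The noise $W$ is standard Gaussian, and $X,G,W$ are independent. The $M\times M$ matrix $G$ has independent entries $g_{nn}\sim\CN(0,A)$ and $g_{nj}\sim\CN(0,B)$ for $j\neq n$, where
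\[
A=\snr^{\gamma_D},\qquad B=\snr^{\gamma_{CL}},\qquad \beta=A/B,\qquad \gamma_D\geq\gamma_{CL}\geq0.
\]
Nonnegativity of the exponents is implicit in \cite{SD}. We take $\snr\geq1$, so that $A\geq B\geq1$. The capacity and the gDoF are
\[
C=\frac1T\sup_{\E\|X\|^2\leq MT}I(X;Y),\qquad
\mathrm{gDoF}=\lim_{\snr\to\infty}\frac{C}{\log\snr}.
\]
Imposing the power constraint with equality, as in \cite{SD}, changes nothing, since scaling up an input amounts to reducing the noise.

Given $X$, the rows of $Y$ are independent circularly symmetric Gaussian vectors with covariances
\begin{equation}\label{eq:K}
K_n=\E[y_n^\dagger y_n\mid X]=I_T+A\,x_n^\dagger x_n+B\sum_{j\neq n}x_j^\dagger x_j .
\end{equation}
Hence
\begin{equation}\label{eq:hYX}
h(Y|X)=\sum_{n=1}^M\E\log\det K_n+MT\log(\pi e).
\end{equation}
Both $h(Y|X)$ and $h(Y)$ are finite, because $h(W)\leq h(Y|X)\leq h(Y)$ and $\E\|Y\|^2<\infty$.

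\section{Main results}\label{sec:results}

\subsection{The $2\times2$ MIMO Channel}

\begin{thm}[{Sebastian and Diggavi \cite[Theorem 7]{SD}}]\label{thm:main}
For $M=2$ and $T\geq2$, the gDoF is as shown in Table \ref{tab:gdof}. It is achieved by
\begin{equation}\label{eq:input}
X=\begin{bmatrix}a&0&0&\cdots&0\\ \eta&c&0&\cdots&0\end{bmatrix}Q,
\end{equation}
where $Q$ is a $T\times T$ isotropically distributed unitary matrix and $\eta\sim\CN(0,|b|^2)$ is independent of $Q$. The constants satisfy $|a|^2=\snr^{-\gamma_a}$, $|b|^2=\snr^{-\gamma_b}$ and $|c|^2=\snr^{-\gamma_c}$, with the exponents in the table.
\end{thm}

\begin{table}[h]
\centering
\caption{Input exponents and gDoF for $M=2$}\label{tab:gdof}
\begin{tabular}{|l|l|l|}
\hline
Regime & $(\gamma_a,\gamma_b,\gamma_c)$ & gDoF\\
\hline\hline
$T=2$ & $(0,0,\gamma_{CL})$ & $\gamma_D-\frac12\gamma_{CL}$\\
\hline
$T\geq3$ & $(0,0,0)$ & $2\left(1-\frac1T\right)\gamma_D-\frac2T\gamma_{CL}$\\
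\hline
\end{tabular}
\end{table}

\begin{IEEEproof}[Proof idea]
Section \ref{sec:outer} shows that every input satisfies
\[
I(X;Y)\leq2(T-1)\log A-2\theta\log B+\text{constant},
\]
whenever $0\leq\theta\leq1$ and $2\theta<T-1$. The first condition on $\theta$ comes from Jensen's inequality, and the second makes the auxiliary density integrable. The two regimes correspond to which condition is binding. Section \ref{sec:inner} gives the matching inner bound.
\end{IEEEproof}

\subsection{The $M\times M$ MIMO Channel}

\begin{thm}\label{thm:MxM}
For all $M,T\geq1$, with $m=\min(M,\lfloor T/2\rfloor)$,
\[
\mathrm{gDoF}=M\Big(1-\frac1T\Big)(\gamma_D-\gamma_{CL})+m\Big(1-\frac mT\Big)\gamma_{CL}.
\]
\end{thm}

\begin{IEEEproof}[Proof idea]
Rescaling the rows of $Y$ bounds their covariances by that of an i.i.d. channel of strength $B$, at a cost given by the first term. Duality then gives the second term. See Appendices \ref{app:outer} and \ref{app:inner}.
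\end{IEEEproof}

The formula is the gDoF of $M$ parallel links with exponent $\gamma_D-\gamma_{CL}$, plus that of an i.i.d. channel with exponent $\gamma_{CL}$. It shows that the inner bound of \cite[Theorem 8]{SD}, which uses Gaussian codebooks, is tight when $T\geq2M-1$.

\section{Analysis}\label{sec:analysis}

\subsection{Mathematical Preliminaries}

The three lemmas of this subsection are standard.

\begin{lem}\label{lem:gibbs}
If $Y$ has finite differential entropy, $\phi\geq0$ and $0<\int\phi<\infty$, then
\[
h(Y)\leq\log\int\phi\;-\;\E\log\phi(Y).
\]
\end{lem}
\begin{IEEEproof}
The difference of the two sides is the relative entropy of the law of $Y$ with respect to the density $\phi/\int\phi$.
\end{IEEEproof}

\begin{lem}\label{lem:gauss}
Let $z_1,z_2$ be independent standard Gaussian vectors in $\mathbb{C}^k$, with $k\geq2$. Then $\|z_1\|^2$ has density $t^{k-1}e^{-t}/\Gamma(k)$ and is independent of $z_1/\|z_1\|$. Moreover,
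\[
s=1-\frac{|z_1z_2^\dagger|^2}{\|z_1\|^2\|z_2\|^2}
\]
is independent of $(\|z_1\|,\|z_2\|)$ and has density $(k-1)s^{k-2}$ on $[0,1]$.
\end{lem}
\begin{IEEEproof}
Polar coordinates give the first claim, and $s$ depends only on the two directions. Rotate $z_1$ onto the first axis. Then $s$ is the fraction of $\|z_2\|^2$ in the other $k-1$ coordinates, which has the $\mathrm{Beta}(k-1,1)$ law.
\end{IEEEproof}

\begin{lem}\label{lem:det}
$\E\log|\det G|^2\geq M(\log A-\gamma_E)$, where $\gamma_E$ is Euler's constant.
\end{lem}
\begin{IEEEproof}
If $\xi\sim\CN(0,\sigma^2)$, then $\E\log|\xi|^2=\log\sigma^2-\gamma_E$. Given all rows but the first, $\det G$ is such a variable with $\sigma^2\geq A|\det G'|^2$, where $G'$ is $G$ without its first row and column. The claim follows by induction on $M$.
\end{IEEEproof}

\subsection{Outer Bound for the $2\times2$ MIMO Channel}\label{sec:outer}

Let $X$ be any input with $\E\|X\|^2\leq2T$, and write
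\[
\Delta(Y)=\det(YY^\dagger)=\|y_1\|^2\|y_2\|^2-|y_1y_2^\dagger|^2 .
\]

\begin{lem}\label{lem:moment}
For $n=1,2$,
\[
\E\big[\|y_n\|^2\mid X\big]\leq T\det K_n,\qquad
\E\big[\Delta(Y)\mid X\big]\leq T^2\beta\det K_n .
\]
\end{lem}
\begin{IEEEproof}
By symmetry, take $n=1$. Comparing coefficients in \eqref{eq:K} gives $I_T\preceq K_1$ and $K_2\preceq\beta K_1$. Choose an orthonormal basis in which $K_1=\mathrm{diag}(\lambda_1,\ldots,\lambda_T)$, and let $\mu_j$ be the diagonal entries of $K_2$ in this basis. Then $\lambda_j\geq1$ and $\mu_j\leq\beta\lambda_j$. The first claim is $\sum_i\lambda_i\leq T\prod_i\lambda_i$. For the second, the conditional independence of the rows gives
\[
\E[\Delta(Y)\mid X]=\tr K_1\tr K_2-\tr(K_1K_2)
=\sum_{i\neq j}\lambda_i\mu_j\leq\beta\sum_{i\neq j}\lambda_i\lambda_j\leq T^2\beta\prod_i\lambda_i .
\]
\end{IEEEproof}

Fix $\theta\in[0,1]$ with $2\theta<T-1$, and define
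\[
F_n(Y)=\|y_n\|^{2(1-\theta)}\Delta(Y)^\theta,\qquad
\phi(Y)=\frac{e^{-\|Y\|^2/A}}{F_1(Y)F_2(Y)} .
\]
Apply Jensen's inequality to $\log\|y_n\|^2$ and to $\log\Delta(Y)$, given $X$. By Lemma \ref{lem:moment},
\begin{equation}\label{eq:jensen}
\E\log F_n(Y)\leq\E\log\det K_n+\theta\log\beta+2\log T .
\end{equation}

To integrate $\phi$ over $\mathbb{C}^{2\times T}$, substitute $Y=\sqrt A\,Z$, whose Jacobian is $A^{2T}$. With $s$ as in Lemma \ref{lem:gauss}, we have $\Delta(Z)=\|z_1\|^2\|z_2\|^2s$, and so
\[
F_1(Y)F_2(Y)=A^{2+2\theta}\big(\|z_1\|^2\|z_2\|^2\big)^{1+\theta}s^{2\theta}.
\]
The remaining integral is $\pi^{2T}$ times an expectation over a standard Gaussian $Z$. By Lemma \ref{lem:gauss} it factors, giving
\begin{equation}\label{eq:norm}
\int\phi=\kappa_\theta A^{2T-2-2\theta},\qquad
\kappa_\theta=\pi^{2T}\left(\frac{\Gamma(T-1-\theta)}{\Gamma(T)}\right)^2\frac{T-1}{T-1-2\theta}<\infty .
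\end{equation}

Finally, $\E\|Y\|^2=2T+(A+B)\E\|X\|^2\leq6TA$. Therefore
\begin{align}
I(X;Y)&\overset{(i)}{\leq}\log\int\phi+\frac{\E\|Y\|^2}{A}+\sum_{n=1}^2\big(\E\log F_n(Y)-\E\log\det K_n\big)-2T\log(\pi e)\nonumber\\
&\overset{(ii)}{\leq}(2T-2-2\theta)\log A+2\theta\log\beta+\log\kappa_\theta+O(1)\nonumber\\
&=2(T-1)\log A-2\theta\log B+\log\kappa_\theta+O(1),\label{eq:outer}
\end{align}
where $(i)$ uses Lemma \ref{lem:gibbs} and \eqref{eq:hYX}, and $(ii)$ uses \eqref{eq:jensen} and \eqref{eq:norm}. The right side does not depend on the input, so
\[
\limsup_{\snr\to\infty}\frac{C}{\log\snr}\leq2\Big(1-\frac1T\Big)\gamma_D-\frac{2\theta}{T}\gamma_{CL}.
\]
Letting $\theta\uparrow\frac12$ for $T=2$, and $\theta\uparrow1$ for $T\geq3$, gives the values in Table \ref{tab:gdof}.

\subsection{Inner Bound for the $2\times2$ MIMO Channel}\label{sec:inner}

The phases of $a$ and $c$ in \eqref{eq:input} can be absorbed into $Q$ and $\eta$. Both regimes therefore have the form
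\[
x_1=q_1,\qquad x_2=\eta q_1+cq_2,\qquad \eta\sim\CN(0,1),\qquad 1/B\leq c^2\leq1,
\]
where $c>0$ and $q_1,q_2$ are the first two rows of $Q$. The power is $2+c^2\leq2T$.

We first bound $h(Y|X)$. Since $\det(XX^\dagger)=c^2$,
\[
\det K_1=\det\big(I_2+\mathrm{diag}(A,B)XX^\dagger\big)=1+A\|x_1\|^2+B\|x_2\|^2+ABc^2 .
\]
The same holds for $K_2$ with $A$ and $B$ exchanged. Using $Bc^2\geq1$, we get $\E\det K_n\leq1+3A+ABc^2\leq5ABc^2$. Jensen's inequality in \eqref{eq:hYX} gives
\begin{equation}\label{eq:inner1}
h(Y|X)\leq2\log(ABc^2)+O(1).
\end{equation}

Next we bound $h(Y)$. The input has no density, but it acquires one when its rows are multiplied by random lengths taken from $G$. Put
\[
r_n^2=\frac{|g_{nn}|^2}{A}+\frac{|g_{3-n,n}|^2}{B},\qquad R=\mathrm{diag}(r_1,r_2),\qquad \tilde G=GR^{-1},\qquad U=RX .
\]
Apply Lemma \ref{lem:gauss} to each column of $G$, with its entries normalized to unit variance. It shows that $\tilde G,r_1,r_2$ are independent and that $r_n^2$ has density $te^{-t}$. Thus $Y=\tilde GU+W$ with $\tilde G,U,W$ independent, and
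\begin{equation}\label{eq:inner2}
h(Y)\geq h(Y|\tilde G,W)=h(U)+T\,\E\log|\det\tilde G|^2\geq h(U)+2T\log A-O(1).
\end{equation}
The last step uses $\det\tilde G=\det G/(r_1r_2)$ and Lemma \ref{lem:det}.

The first row $r_1q_1$ of $U$ determines $q_1$. Condition on this row, and use an orthonormal basis that starts with $q_1$. The second row then has coordinates $(r_2\eta,\;cr_2v)$, where $v$ is uniform on the unit sphere of $\mathbb{C}^{T-1}$ and $r_2,\eta,v$ are independent. By the chain rule,
\begin{equation}\label{eq:inner3}
h(U)=h(r_1q_1)+h(r_2v)+h(r_2\eta\,|\,r_2)+(T-1)\log c^2 .
\end{equation}
The three entropies on the right depend only on $T$, and they are finite. Indeed, the third equals $\log(\pi e)+\E\log r_2^2$. The first two belong to the densities $\Gamma(k)\pi^{-k}\|u\|^{4-2k}e^{-\|u\|^2}$ on $\mathbb{C}^k$, for $k=T$ and $k=T-1$, and both $\E r_n^2$ and $\E\log r_n^2$ are finite.

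Combining \eqref{eq:inner1}--\eqref{eq:inner3},
\begin{equation}\label{eq:inner}
I(X;Y)\geq2(T-1)\log A-2\log B+(T-3)\log c^2-O(1).
\end{equation}
Take $c^2=1/B$ for $T=2$ and $c=1$ for $T\geq3$, as the theorem prescribes. Dividing by $T\log\snr$ gives the values in Table \ref{tab:gdof}. This completes the proof of Theorem \ref{thm:main}.\hfill$\blacksquare$

\section{Conclusions}\label{sec:concl}

We derived the gDoF of the asymmetric noncoherent $2\times2$ MIMO channel from one duality bound and one change of variables. The argument also controls the lower-order terms. For $T\geq4$ we may set $\theta=1$, and then \eqref{eq:outer} and \eqref{eq:inner} differ by $O(1)$. For $T=2,3$, the choice $\theta=(T-1)/2-1/\log\snr$ leaves a gap of $O(\log\log\snr)$. The appendices extend the gDoF result to any number of antennas. Channels with a separate exponent on every link are not covered, and they are the natural next case.

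\appendices

\section{Outer bound for the $M\times M$ MIMO channel}\label{app:outer}

Here we prove the outer bound in Theorem \ref{thm:MxM}. Let $K=I_T+BX^\dagger X$ and $t_n=\det K_n/\det K$. By \eqref{eq:K},
\[
K_n=K+(A-B)x_n^\dagger x_n\preceq\beta K .
\]
Thus $K^{-1/2}K_nK^{-1/2}$ has eigenvalues $t_n,1,\ldots,1$, and
\begin{equation}\label{eq:tn}
1\leq t_n\leq\beta,\qquad K_n\preceq t_nK .
\end{equation}

Let $J_n=\lceil\log t_n\rceil$. The vector $J=(J_n)$ is a function of $X$ with at most $(2+\log\beta)^M$ values, so revealing it costs little. Side information of small entropy is combined with duality in a similar way in \cite{NYGmac}. Let $V$ be the matrix with rows $e^{-J_n/2}y_n$. Then
\[
h(Y)\leq H(J)+h(Y|J)\leq h(V)+T\sum_n\E\log t_n+O(\log\log\snr).
\]
Subtracting \eqref{eq:hYX} and using $t_n\leq\beta$ gives
\begin{equation}\label{eq:reduce}
I(X;Y)\leq M(T-1)\log\beta+h(V)-M\,\E\log\det K+O(\log\log\snr).
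\end{equation}

By \eqref{eq:tn}, each row of $V$ has covariance at most $K$, given $X$. Hence $\E\|V\|^2=O(B)$, and $Z=VK^{-1/2}$ satisfies $\E\|Z\|^2\leq MT$. Since $I_T+V^\dagger V\preceq(1+\|Z\|^2)K$,
\[
\E\log\det(I_T+V^\dagger V)\leq\E\log\det K+O(1).
\]
Lemma \ref{lem:gibbs}, applied with $\psi(V)=e^{-\|V\|^2/B}\det(I_T+V^\dagger V)^{-M}$, now gives
\begin{equation}\label{eq:hV}
h(V)-M\,\E\log\det K\leq\log\int\psi+O(1).
\end{equation}

Let $k=\min(M,T)$, and let $\lambda_1\geq\cdots\geq\lambda_k$ be the squared singular values of $V$. By the Jacobian of the singular value decomposition \cite[Appendix A]{ZT}, the image of Lebesgue measure on $\mathbb{C}^{M\times T}$ under $V\mapsto(\lambda_i)$ has density proportional to
\[
\prod_i\lambda_i^{|M-T|}\prod_{i<j}(\lambda_i-\lambda_j)^2 .
\]
As in \cite{NYG}, we bound $\lambda_i-\lambda_j$ by $\lambda_i$, so this expression is at most $\prod_i(1+\lambda_i)^{M+T-2i}$. Therefore
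\[
\int\psi\leq O(1)\prod_{i=1}^k\int_0^\infty(1+\lambda)^{T-2i}e^{-\lambda/B}\,d\lambda .
\]
The $i$th factor is $O(B^{T-2i+1})$ if $i\leq T/2$, and $O(1+\log B)$ otherwise. Since $\sum_{i=1}^m(T-2i+1)=m(T-m)$, equations \eqref{eq:reduce} and \eqref{eq:hV} yield
\[
I(X;Y)\leq M(T-1)\log\beta+m(T-m)\log B+O(\log\log\snr).
\]
Dividing by $T\log\snr$ gives the outer bound.

\section{Inner bound for the $M\times M$ MIMO channel}\label{app:inner}

Here we prove the inner bound in Theorem \ref{thm:MxM}. It is trivial for $T=1$, so assume $m\geq1$. Let $Z_1,S,Z_2$ be independent standard Gaussian matrices of sizes $m\times T$, $(M-m)\times m$ and $(M-m)\times T$. Set
\[
X_0=\begin{bmatrix}Z_1\\SZ_1\end{bmatrix},\qquad X=X_0+B^{-1/2}\begin{bmatrix}0\\Z_2\end{bmatrix},
\]
where the lower blocks are absent if $m=M$. Dividing $X$ by $\sqrt{m+1}$ enforces the power constraint. This shifts $h(X)$ by a constant and only decreases each $K_n$, so we omit the factor.

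Given $Z_1$, the last $M-m$ rows of $X$ are independent Gaussian vectors with covariance $Z_1^\dagger Z_1+I_T/B$. Its determinant is at least $B^{-(T-m)}\det(Z_1Z_1^\dagger)$. By the Gram--Schmidt process, $\det(Z_1Z_1^\dagger)$ is a product of Gamma variables with shapes $T,\ldots,T-m+1$, so its logarithm has finite mean. Together with Lemma \ref{lem:det}, this gives
\[
h(Y)\geq h(X)+T\,\E\log|\det G|^2\geq MT\log A-(M-m)(T-m)\log B-O(1).
\]

With $K$ as in Appendix \ref{app:outer},
\[
K\preceq I_T+2BX_0^\dagger X_0+2Z_2^\dagger Z_2\preceq(1+2\|Z_2\|^2)(I_T+2BX_0^\dagger X_0).
\]
The rank of $X_0$ is at most $m$, so Jensen's inequality gives $\E\log\det K\leq m\log B+O(1)$. By \eqref{eq:hYX} and \eqref{eq:tn},
\[
h(Y|X)\leq M\log\beta+Mm\log B+O(1).
\]
Subtracting and substituting $A=\beta B$, we obtain
\[
I(X;Y)\geq M(T-1)\log\beta+m(T-m)\log B-O(1),
\]
which matches the outer bound.\hfill$\blacksquare$

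\end{document}
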